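# The role of spatial sampling for smooth Gaussian processes: the Fisher information of arbitrary designs and its exact trade-off with prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fisher information on covariance parameters is determined for arbitrary observation points in any dimension. The framework is increasing-domain asymptotics, followed by the limit of a smooth isotropic process, such as a Matérn process with large smoothness and range. The design acts only through one concave function, which counts the frequencies that it can tell apart. Perturbed grids, Poisson designs and designs with random close pairs all have the same limiting information, and it is the smallest possible among designs that waste no observation. In dimension two or more, the regular grid has strictly more, contrary to the accepted view. Finally, the exact trade-off between estimation and prediction is obtained. It is attained by two perturbed grids of different densities.

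## 1. Introduction

A Kriging model uses its observations twice, first to estimate the covariance function and then to predict. The two uses seem to call for different observation points. Evenly spread points are recommended for prediction, and irregular ones with close pairs for estimation [2–4]. Practical designs mix the two, typically by adding close pairs to a grid [5]. The support for these recommendations is mostly numerical; see also [6].

Bachoc [1] gave the question an asymptotic form. He perturbed a regular grid at random, with amplitude $\epsilon$, and proved that the Maximum Likelihood (ML) estimator is asymptotically normal, with a variance depending on $\epsilon$. He then evaluated this variance numerically for the Matérn model in dimension one. Strong perturbations improved ML estimation and degraded prediction in all the cases examined. He concluded that the two goals are antagonistic, and left open how to balance them.

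Recent work on fixed-domain asymptotics is far-reaching. Castruccio [7] obtains the order of the information for general designs. He obtains its value on lattices and periodic designs, and for parameters on which the design has no first-order effect. Qaqish, Banerjee and Li [8] obtain the rates of ML for the squared exponential covariance with noise. To our knowledge, no result compares the values of the information over all designs, or identifies the designs that best balance the two goals.

We solve both problems in the limit of smooth processes, which are the usual models for computer experiments.

1. Up to a subsequence, every design has a concave *profile* $\rho$. The limiting information for a score $g$ is $\frac12\int g^2\,d\rho$ (Theorems 3.1 and 3.2).
2. All ergodic designs whose points have conditional densities share one profile, whatever their spacings. In dimension $d\ge2$, every perturbation of the regular grid **increases** the asymptotic variance of ML. The factor can grow linearly with $d$ (Section 4).
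3. We find the largest information compatible with a given prediction accuracy, and designs that attain it (Theorem 5.3). For $d\ge2$, the perturbed grid is the extreme case that is best for prediction, and no lattice is optimal for any balance of the two goals.

Several ideas come from elsewhere. The bound $\rho(v)\le v$ is Landau's eigenvalue count [9]. The profile is an infinite-volume analogue of the polynomial ranks that govern kernel matrices in the flat limit [10]. Submodularity of log-determinants is a standard design tool [11], though we apply it to frequencies rather than sites. The removal of aliasing by randomness goes back to [12], and Proposition 3.3(ii) is in the spirit of completeness results for random exponentials [13].

For prediction, the role of the dual sphere packing among lattices is known [14, 15]. Specially constructed irregular sets are known to approach Landau's density [16, 17]. Independent random samples generally fail to be uniformly stable [18], and Proposition 5.2 provides the bound in mean that we need instead.

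Section 2 presents the framework. Section 3 gives the information of an arbitrary design, and Section 4 compares asymptotic variances. Section 5 treats prediction and the trade-off. The longer proofs are in Appendices A and B, and a technical result is in Appendix C.

## 2. Context

### 2.1. Notation for the sampling sequences

Let $Q_N=[\frac12,N+\frac12)^d$. A *design* is a sequence of finite families $X_N$ of points of $Q_N$, with repetitions allowed, such that $n=\#X_N\sim N^d$. It is *separated* if the distances between its points are bounded below uniformly in $N$. An infinite set $X$ defines the design $X\cap Q_N$.

The *perturbed grid* of [1] consists of the points
$$x_j=j+\epsilon U_j,\qquad j\in\mathbb Z^d,$$
where $0\le\epsilon<\frac12$ and the $U_j$ are independent and uniform on $[-1,1]^d$. It is separated.

Put $\chi_x(\omega)=e^{2\pi i\omega\cdot x}$. For an integrable function $f$, define the matrix
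$$G[f]=\Big(\int f\,\overline{\chi_x}\,\chi_{x'}\,d\omega\Big)_{x,x'\in X_N},$$
and write $G[\Omega]=G[\mathbf 1_\Omega]$. Translating $\Omega$ conjugates $G[\Omega]$ by a diagonal unitary matrix, so the eigenvalues do not change.

Lebesgue measure is denoted by $|\cdot|$, and $B(v)$ is the centered ball of **volume** $v$. Radial functions of $\omega$ are also regarded as functions of $v$. The constants $c,C>0$ may change from line to line.

### 2.2. Smooth covariance models

The process $Y$ is centered, stationary and Gaussian, with spectral density $S_k$. It is observed on $X_N$ with independent Gaussian errors of known variance $\tau_k^2$. The covariance matrix of the data is
$$A=G[S_k]+\tau_k^2I.$$
The index $k$ measures smoothness. The design does not depend on $k$.

**Condition 2.1.** Each $S_k$ is bounded, positive, radial and nonincreasing, with value $s_k(v)$ on the boundary of $B(v)$. For all $0<v<v'$ and $q\ge0$,
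$$\int_{B(v')^c}(1+|\omega|)^qS_k(\omega)\,d\omega=o(s_k(v))\qquad(k\to\infty).$$

By monotonicity, this implies $s_k(v')=o(s_k(v))$.

**Condition 2.2.** One of the following holds.

(a) $\tau_k^2=s_k(v_*)$ for a fixed $v_*>0$. Thus $B(v_*)$ is the band in which the spectrum exceeds the noise.

(b) $\tau_k=0$ and the design is separated. We then choose $v_*$ such that $G[B(v_*)]\ge cI$ for all $N$.

The choice in (b) is possible by a classical argument, also used in [1]. Take a smooth nonzero $\varphi$ with compact support and $0\le\varphi\le1$. By separation, $G[\varphi(\cdot/a)]$ is uniformly diagonally dominant when $a$ is large.

In both cases,
$$\tau_k^2\le s_k(v_*),\qquad A\ge c\,s_k(v_*)I.\tag{1}$$

A *score* is a multiple $g_k$ of the derivative of $\log S_k$ with respect to a covariance parameter. The multiple does not depend on the design.

**Condition 2.3.** The $g_k$ are real and radial, and converge locally uniformly to a continuous function $g$. Moreover $|g_k(\omega)|\le C(1+|\omega|)^q$ for some $C$ and $q$.

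The main example is the Matérn model, parameterized as in [1]:
$$S(\omega)=\sigma^2\frac{\Gamma(\nu+d/2)}{\pi^{d/2}\Gamma(\nu)}\,\kappa^{-d}(1+y)^{-\nu-d/2},\qquad \kappa^2=\frac{\nu}{\pi^2\ell^2},\quad y=\frac{|\omega|^2}{\kappa^2}.$$
The case $\nu=\kappa=\infty$ is the squared exponential covariance $\sigma^2e^{-|t|^2/\ell^2}$. We let
$$\ell\to\infty,\qquad\kappa\to\kappa_\infty\in(0,\infty],\tag{2}$$
so that $\nu\to\infty$.

For $u>r$, the ratio of the values of $S$ at radii $u$ and $r$ is $\{1+b(u^2-r^2)/a\}^{-a}$, with $a=\nu+d/2$ and $b=a/(\kappa^2+r^2)$. This ratio decreases in $a$ and in $b$, and both tend to infinity. Dominated convergence gives Condition 2.1.

Differentiation gives
$$\partial_{\log\ell}\log S=d-(2\nu+d)\frac{y}{1+y},\qquad \partial_\nu\log S=O(\nu^{-2})-\log(1+y)+\Big(1+\frac d{2\nu}\Big)\frac y{1+y}.$$
Multiply these by $-\kappa^2/(2\nu+d)$ and $-\kappa^4$ respectively. Since $\kappa^2/\nu\to0$, Condition 2.3 holds with
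$$g_\ell=\frac{|\omega|^2}{1+y},\qquad g_\nu=\kappa^4\Big\{\log(1+y)-\frac y{1+y}\Big\},\tag{3}$$
evaluated at $\kappa_\infty$. For $\kappa_\infty=\infty$ these are $|\omega|^2$ and $|\omega|^4/2$. Both functions are nonnegative and strictly increasing. The score of $\log\sigma^2$ is $1$.

### 2.3. Estimation and prediction criteria

The entry of the Fisher information matrix per unit volume, for two scores, is
$$I_{k,N}(g_k,\tilde g_k)=\frac1{2N^d}\operatorname{Tr}\big(A^{-1}G[g_kS_k]A^{-1}G[\tilde g_kS_k]\big).$$
We write $\operatorname{Lim}a_{k,N}=a$ when $\lim_k\limsup_N|a_{k,N}-a|=0$.

The mean square prediction error is
$$E_{k,N}=N^{-d}\int_{Q_N}\operatorname{var}(Y(y)\mid\text{observations})\,dy.$$
The *resolution* of a design is the supremum of the $v>0$ such that $\limsup_NE_{k,N}=o(s_k(v))$, or zero if there are none. It fixes the exponent of the error. For the squared exponential covariance, for instance, $\log s_k(v)\sim-\pi^2\ell^2r^2$, where $r$ is the radius of $B(v)$.

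## 3. The Fisher information of an arbitrary design

For a bounded measurable set $\Omega$, let $n_N(\Omega,\delta)$ be $N^{-d}$ times the number of eigenvalues of $G[\Omega]$ above $\delta$. Put
$$\rho^+(\Omega)=\lim_{\delta\downarrow0}\limsup_Nn_N(\Omega,\delta),\qquad\rho^-(\Omega)=\lim_{\delta\downarrow0}\liminf_Nn_N(\Omega,\delta).$$
The design has *profile* $\rho$ if $\rho^+(B(v))=\rho^-(B(v))=\rho(v)$ for all $v$. Thus $\rho(v)$ is the number, per unit volume, of independent signals with frequencies in $B(v)$ that the design sees. It does not involve the covariance model.

**Theorem 3.1.** *Every design has a subsequence with a profile. Every profile is nondecreasing and concave, and satisfies $0\le\rho(v)\le\min(v,1)$. Conversely, every function with these properties and finitely many linear pieces is a profile.*

**Theorem 3.2.** *Assume Conditions 2.1 and 2.2, and Condition 2.3 for two scores with limits $g$ and $\tilde g$. For every design with profile $\rho$,*
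$$\operatorname{Lim}I_{k,N}(g_k,\tilde g_k)=\frac12\int_0^{v_*}g(v)\tilde g(v)\,d\rho(v).$$

Under Condition 2.2(a), nothing is assumed about spacing, regularity or stationarity of the design.

We next compute profiles. A simple point process $X$ is called *diffuse* if it has the following property. For every Borel set $\mathcal Z$ of pairs (configuration, point) whose sections $\mathcal Z(\eta)$ are Lebesgue-null, almost surely no $x\in X$ lies in $\mathcal Z(X\setminus\{x\})$.

This holds whenever each point has a density given the others. Examples are the perturbed grid with $\epsilon>0$, Poisson processes, and Gibbs hard-core processes. Another is a perturbed grid in which each point receives a companion, at an independent and arbitrarily small displacement having a density.

**Proposition 3.3.**

*(i) A lattice of unit density has profile $\rho(v)=|B(v)\cap W|$, where $W$ is the Voronoi cell of the dual lattice.*

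*(ii) Let $X$ be diffuse, of unit intensity, and stationary and ergodic under $a\mathbb Z^d$ for some $a>0$. Almost surely its profile is $\rho(v)=\min(v,1)$.*

*(iii) Split $Q_N$ into finitely many slabs, with volume fractions $p_i$. Fill slab $i$ with a perturbed grid with $\epsilon>0$, rescaled to density $\lambda_i\ge0$, where $\sum_ip_i\lambda_i=1$. Almost surely the profile is $\sum_ip_i\min(v,\lambda_i)$. For $d=1$, one may also take $\epsilon=0$.*

By concavity, every profile is a mixture of the functions $\min(v,\lambda)$. So for estimation, every design behaves like a random design whose density varies from region to region. By (i), the square grid behaves as if its density ranged from $\pi/4$ to $\pi/2$.

## 4. Analysis of the asymptotic variances

Write $J(\rho)=\frac12\int_0^{v_*}g^2\,d\rho$ for the limiting information on one parameter. A design wastes no observation when $\rho(v_*)=1$. This is automatic under Condition 2.2(b).

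**Corollary 4.1.** *Let $g^2$ be strictly increasing, and let $\rho(v_*)=1$. Then*
$$J(\rho)\ge\frac12\int_0^1g^2\,dv,$$
*with equality exactly when $\rho(v)=\min(v,1)$. In particular, equality holds for all the designs of Proposition 3.3(ii).*

*Proof.* The derivative $\rho'$ takes values in $[0,1]$ and has integral one. The integral of $g^2\rho'$ is therefore smallest when $\rho'=\mathbf 1_{[0,1]}$, and only then. ∎

Thus random close pairs bring no gain at this order. What increases the information is a spread of the effective density. The aliasing of a lattice produces such a spread.

In [1, Proposition 3.2], the noiseless information of the perturbed grid is shown to converge almost surely as $N\to\infty$. Its inverse is the asymptotic variance of ML, which we denote by $V_\epsilon$.

**Corollary 4.2.** *Let $d\ge2$ and $0<\epsilon<\frac12$. Estimate $\ell$ or $\nu$ in the noiseless Matérn model, the other parameters being known. Under (2),*
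$$\frac{V_\epsilon}{V_0}\longrightarrow\frac{\int_{[-1/2,1/2]^d}g^2\,d\omega}{\int_{B(1)}g^2\,d\omega}>1,$$
*with $g$ given by (3).*

*Proof.* Combine Theorem 3.2, Proposition 3.3 and Corollary 4.1. The inequality is strict because the cube is not a ball. ∎

If $\sigma^2$ is also estimated, the matrix form of Theorem 3.2 replaces each integral of $g^2$ by the variance of $g$ over the same set. For the range of the squared exponential covariance, $g=|\omega|^2$, and the limits of $V_\epsilon/V_0$ are as follows.

| | $d=2$ | $d=3$ | $d\to\infty$ |
|---|---|---|---|
| $\sigma^2$ known | $7\pi^2/60\approx1.15$ | $\approx1.25$ | $(\pi e/6)^2\approx2.03$ |
| $\sigma^2$ estimated | $2\pi^2/15\approx1.32$ | $\approx1.64$ | $\sim(\pi e)^2d/180$ |

In dimension one, the cube and the ball coincide and the limit is $1$. The effect is therefore absent from the computations of [1].

## 5. Kriging prediction and its trade-off with estimation

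The profile also limits the accuracy of prediction.

**Proposition 5.1.** *Assume Conditions 2.1 and 2.2. For a design with profile $\rho$ and every $v>0$,*
$$\liminf_k\liminf_N\frac{E_{k,N}}{s_k(v)}\ge v-\rho(v).$$
*Hence resolution at least $v_0$ forces $\rho(v_0)=v_0$. In particular, the resolution is at most one.*

The next bound holds for every stationary covariance, smooth or not.

**Proposition 5.2.** *Let $d\ge2$ and $0<\epsilon<\frac12$, and let $\Omega$ be compact with $|\Omega|<1$. There is $C=C(\Omega,\epsilon)$ such that, for every spectral density $S$ and noise variance $\tau^2$, the prediction error of the perturbed grid satisfies, almost surely,*
$$\limsup_NE_N\le C\Big(\int_{\Omega^c}S+\tau^2\Big).$$
*The same holds for $d=1$, $\epsilon=0$ and $\Omega\subset(-\frac12,\frac12)$.*

For $d\ge2$, the perturbed grid thus has resolution one, provided $v_*\ge1$. The resolution of a lattice is at most the volume $\Delta$ of the largest ball inside $W$. This is the packing density of the dual lattice, which is $\pi/4$ for the square grid and always less than one. Together with Corollary 4.2, this shows that both conclusions of [1] are reversed for smooth processes in dimension $d\ge2$.

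We can now solve the design problem.

**Theorem 5.3.** *Assume Conditions 2.1, 2.2(a) and 2.3, with $v_*>1$ and $g^2$ strictly increasing. Fix $v_0\in[0,1]$, and put*
$$p=\frac{1-v_0}{v_*-v_0},\qquad J^*(v_0)=\frac12\int_0^{v_0}g^2\,dv+\frac p2\int_{v_0}^{v_*}g^2\,dv.$$

*(i) Every design with a profile and resolution at least $v_0$ satisfies $J(\rho)\le J^*(v_0)$. Equality holds exactly when*
$$\rho(v)=(1-p)\min(v,v_0)+p\min(v,v_*).\tag{4}$$

*(ii) The bound is attained almost surely by the following design. Place a perturbed grid of density $v_*$ on a slab occupying a fraction $p$ of the domain, and one of density $v_0$ on the rest. Take $\epsilon>0$ if $d\ge2$, and $\epsilon=0$ if $d=1$.*

*(iii) The function $J^*$ is strictly decreasing.*

*(iv) For $d\ge2$, every lattice has strictly less information than a design of type (ii) whose resolution is at least as large.*

*Proof.* (i) By Proposition 5.1, $\rho(v_0)=v_0$, so $\rho'=1$ on $(0,v_0)$. On $(v_0,v_*)$, the function $g^2$ increases, and $\rho'$ is nonincreasing by Theorem 3.1. Chebyshev's integral inequality gives
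$$\int_{v_0}^{v_*}g^2\rho'\,dv\le\frac{\rho(v_*)-v_0}{v_*-v_0}\int_{v_0}^{v_*}g^2\,dv\le p\int_{v_0}^{v_*}g^2\,dv.$$
Equality holds exactly when $\rho'$ is constant on this interval and $\rho(v_*)=1$. This is (4).

(ii) The design has unit density, and its profile is (4) by Proposition 3.3(iii). For $v<v'<v_0$, apply Proposition 5.2 in each slab, after rescaling, with $\Omega$ the closure of $B(v')$. Condition 2.1 then gives $\limsup_NE_{k,N}=o(s_k(v))$.

(iii) The profile (4) for a larger value of $v_0$ satisfies the constraint for the smaller value, and differs from its unique maximizer.

(iv) The profile of the lattice satisfies $\rho(\Delta)=\Delta$. Its derivative is the fraction of the boundary of $B(v)$ lying in $W$, which is continuous in $v$ when $d\ge2$. So the profile is not of the form (4), and the argument for (i) gives $J(\rho)<J^*(\Delta)$. ∎

As an example, take the range of the squared exponential covariance in the plane. Then
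$$\frac{J^*(v_0)}{J^*(1)}=v_0^2+(1-v_0)v_*(v_*+v_0).$$
For $v_*=2$ and $v_0=\pi/4$, this is about $1.81$, against $1.15$ for the square grid.

For several parameters, Theorems 3.1 and 3.2 reduce the optimization of any continuous criterion of the limiting information matrix to the choice of a concave function. Finitely many slabs approach any such choice.

## 6. Conclusion

For smooth processes, spatial sampling affects the Fisher information through a single concave function, which measures aliasing and large-scale variations of density. The antagonism between estimation and prediction described in [1] is real, and $J^*$ quantifies it. So is the benefit of combining a background design with denser sampling.

Two corrections to common practice follow. For $d\ge2$, the background should be irregular. Also, the extra points should fill a large region, at the density set by the noise level. By Proposition 3.3(ii), small random clusters in an ergodic design do not achieve this.

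The results concern an iterated limit, and we give no explicit smoothness threshold beyond which the comparisons hold. They say nothing about rough processes. They do not cover designs that are retuned as $k$ grows, and we have not treated Cross Validation.

## Appendix A. Proofs for Section 3

### A.1. Two counting inequalities

Fix a bounded measurable set $\Omega$, and work in $L^2(\Omega)$. For $t>0$, let
$$P_t(y)=\min_w\Big\{\Big\|\chi_y-\sum_{x\in X_N}w_x\chi_x\Big\|^2+\frac{|w|^2}t\Big\}.$$

**Lemma A.1.** *We have $\rho^+(\Omega)\le\min(|\Omega|,1)$. Moreover, for all $t,\delta>0$,*
$$N^{-d}\int_{Q_N}P_t(y)\,dy\ge|\Omega|-n_N(\Omega,\delta)-t\delta\,nN^{-d}.\tag{5}$$

*Proof.* The bound $\rho^+\le1$ is clear. Let $Q'$ be $Q_N$ enlarged by $\sqrt N$ on each side, and let $T=\int_{Q'}\chi_y\chi_y^*\,dy$. By Plancherel's theorem, $0\le T\le I$ and $\operatorname{Tr}T=|\Omega||Q'|$. Also, uniformly in $x\in Q_N$,
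$$\langle\chi_x,(I-T)\chi_x\rangle=\int_{y\notin Q'}|\widehat{\mathbf 1_\Omega}(x-y)|^2\,dy\to0.$$

Let $\Pi$ be the spectral projection of $T$ for $(1-\eta,1]$. Its rank is at most $|\Omega||Q'|/(1-\eta)$, and $\|(I-\Pi)\chi_x\|^2\to0$ uniformly. So $G[\Omega]$ is the sum of a matrix of at most this rank and a nonnegative matrix of trace $o(n)$. This gives $\limsup_Nn_N(\Omega,\delta)\le|\Omega|/(1-\eta)$. Let $\eta\to0$.

For (5), write $G=G[\Omega]$ and $b(y)=(\langle\chi_x,\chi_y\rangle)_x$. Then
$$P_t(y)=|\Omega|-b(y)^*(G+I/t)^{-1}b(y),\qquad\int_{\mathbb R^d}b(y)b(y)^*\,dy=G.$$
Hence $\int_{Q_N}P_t\ge|\Omega|N^d-\sum_it\gamma_i/(1+t\gamma_i)$, where the $\gamma_i$ are the eigenvalues of $G$. Split the sum according to whether $\gamma_i>\delta$. ∎

### A.2. Proof of Theorem 3.1

**Existence.** The set functions $\rho^\pm$ are monotone and translation invariant. Weyl's inequality gives
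$$n_N(\Omega\cup\Omega',2\delta)\le n_N(\Omega,\delta)+n_N(\Omega',\delta).$$
With Lemma A.1, this yields
$$|\rho^\pm(\Omega)-\rho^\pm(\Omega')|\le|\Omega\,\triangle\,\Omega'|.\tag{6}$$

Give each eigenvalue of $G[\Omega]$ the mass $N^{-d}$. The resulting measures have bounded mass and bounded first moment. By a diagonal argument, along a subsequence they converge weakly to a limit $\xi_\Omega$, for every finite union $\Omega$ of dyadic cubes. For these sets, $\rho^+(\Omega)=\rho^-(\Omega)=\xi_\Omega((0,\infty))$.

By (6), $\rho^+=\rho^-$ on all bounded measurable sets along this subsequence. Denote the common value by $\rho(\Omega)$.

**Submodularity.** For a finite union of dyadic cubes, the bound on first moments and dominated convergence give
$$\rho(\Omega)=\lim_{t\to\infty}\frac1{\log t}\lim_NN^{-d}\log\det(I+tG[\Omega]).$$
If $D$ is disjoint from $\Omega$, adding $D$ increases the log-determinant by
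$$\int_0^t\operatorname{Tr}\big\{(I+tG[\Omega]+uG[D])^{-1}G[D]\big\}\,du.$$
This decreases when $\Omega$ grows. Therefore, for such sets with $\Omega\subset\Omega'$ and $D\cap\Omega'=\emptyset$,
$$\rho(\Omega'\cup D)-\rho(\Omega')\le\rho(\Omega\cup D)-\rho(\Omega).\tag{7}$$

**Concavity.** Let $\eta$ be a negative power of $2$, and let $D=[0,\eta)^d$. For $\omega\in\mathbb R^d$, define
$$\Omega_\omega=\bigcup\{z+D:\ z\in\eta\mathbb Z^d,\ |\omega+z|<|\omega|\},\qquad h(\omega)=\frac{\rho(\Omega_\omega\cup D)-\rho(\Omega_\omega)}{\eta^d}.$$
The condition on $z$ reads $2\omega\cdot z+|z|^2<0$. So $\Omega_\omega$ grows as $\omega$ moves outward along a ray. By (7), $h$ is nonincreasing along rays. Hence $v\mapsto\int_{B(v)}h$ is concave, since its derivative is the mean of $h$ over the boundary of $B(v)$.

For almost every $a\in D$, the points of $a+\eta\mathbb Z^d$ have distinct norms. Add the cubes $\omega+D$, for $\omega\in(a+\eta\mathbb Z^d)\cap B(v)$, in order of increasing $|\omega|$. The cubes preceding $\omega+D$ form the set $\omega+\Omega_\omega$. By translation invariance, this step increases $\rho$ by $\eta^dh(\omega)$.

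The final union differs from $B(v)$ by a set of measure $O(\eta)$. Summing the increments, using (6), and averaging over $a$, we obtain
$$\rho(B(v))=\int_{B(v)}h+O(\eta).$$
Thus the profile is a pointwise limit of concave functions. The bound $\rho(v)\le\min(v,1)$ is in Lemma A.1.

**Converse.** A function as in the statement equals $\sum_ip_i\min(v,\lambda_i)$, with $\sum_ip_i\le1$ and $\sum_ip_i\lambda_i\le1$. Use the slab construction of Proposition 3.3(iii), whose proof does not need the total density to be one. Put all unused points at one site. This changes $\sum_x\chi_x\chi_x^*$ by an operator of rank one, and so does not affect the profile. ∎

### A.3. Proof of Theorem 3.2

Put
$$M(f)=A^{-1/2}G[fS_k]A^{-1/2},\qquad M_v=M(\mathbf 1_{B(v)}),\qquad\operatorname{tr}=N^{-d}\operatorname{Tr}.$$
Then $2I_{k,N}(g_k,\tilde g_k)=\operatorname{tr}M(g_k)M(\tilde g_k)$.

The map $\Phi:w\mapsto S_k^{1/2}\sum_x(A^{-1/2}w)_x\chi_x$ is a contraction into $L^2(\mathbb R^d)$, and $M(f)=\Phi^*f\Phi$. Consequently $0\le M_v\le M_{v'}\le I$ for $v\le v'$. Also, for real $f$,
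$$\operatorname{tr}M(f)^2\le\operatorname{tr}M(f^2).\tag{8}$$

**Step 1: upper bound.** Fix $k$, and let $\gamma_i$ be the ordered eigenvalues of $G[B(v)]$. By (1) and the boundedness of $S_k$, the $i$th eigenvalue of $M_v$ is at most $\min(1,C_k\gamma_i)$. So
$$\operatorname{tr}M_v\le n_N(B(v),\delta)+C_k\delta nN^{-d}.$$
Letting $N\to\infty$ and then $\delta\to0$ gives
$$\limsup_N\operatorname{tr}M_v\le\rho(v).\tag{9}$$

**Step 2: lower bound.** Let $0<u<v<v_*$. Let the columns of $F$ be orthonormal eigenvectors of $G[B(u)]$ for the eigenvalues above $\delta$. Since $A\ge s_k(u)G[B(u)]$, we have $F^*AF\ge s_k(u)\delta I$. The matrix
$$\Pi=A^{1/2}F(F^*AF)^{-1}F^*A^{1/2}$$
is an orthogonal projection, with $\operatorname{tr}\Pi=n_N(B(u),\delta)$.

Write $I-M_v=A^{-1/2}TA^{-1/2}$, where $T=\tau_k^2I+G[S_k\mathbf 1_{B(v)^c}]$. Then
$$\operatorname{tr}\Pi(I-M_v)=\operatorname{tr}(F^*AF)^{-1}F^*TF\le\frac n{N^d}\cdot\frac{\tau_k^2+\int_{B(v)^c}S_k}{\delta\,s_k(u)}.$$
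The last fraction tends to zero with $k$, by (1) and Condition 2.1.

From $\operatorname{tr}(M_v-\Pi)^2\ge0$ we get $\operatorname{tr}M_v^2\ge\operatorname{tr}\Pi-2\operatorname{tr}\Pi(I-M_v)$. Let $N\to\infty$, then $k\to\infty$, then $\delta\to0$ and $u\uparrow v$. This gives
$$\liminf_k\liminf_N\operatorname{tr}M_v^2\ge\rho(v).$$

For $v'\ge v$, we have $\operatorname{tr}M_v^2\le\operatorname{tr}M_vM_{v'}\le\operatorname{tr}M_v$. With (9), it follows that
$$\operatorname{Lim}\operatorname{tr}M_vM_{v'}=\operatorname{Lim}\operatorname{tr}M_v=\rho(v),\qquad v<v_*,\ v\le v'.\tag{10}$$
By bilinearity, this proves the theorem for radial step functions supported in some $B(v)$ with $v<v_*$.

**Step 3: approximation.** Let $v<v_*<v'$. By (1) and Conditions 2.1 and 2.3,
$$\operatorname{tr}M(g_k^2\mathbf 1_{B(v')^c})\le\frac n{N^d}\cdot\frac{\int_{B(v')^c}g_k^2S_k}{c\,s_k(v_*)},$$
and the right side has iterated limit zero. By (8)–(10),
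$$\limsup_k\limsup_N\operatorname{tr}M(g_k\mathbf 1_{B(v)^c})^2\le\Big(\sup_{B(v')}g^2\Big)\{\rho(v')-\rho(v)\}.$$
This is arbitrarily small when $v$ and $v'$ are close to $v_*$.

On $B(v)$, for large $k$, the function $g_k$ is uniformly within $\eta$ of a fixed radial step function. By (8), their difference $f$ satisfies $\operatorname{tr}M(f)^2\le\eta^2nN^{-d}$. The same estimates hold for $\tilde g_k$. The Cauchy–Schwarz inequality for the trace completes the proof. ∎

### A.4. Proof of Proposition 3.3

(i) Let $\Lambda^*$ be the dual lattice. The matrix $G[B(v)]$ is a finite section of the convolution operator whose symbol on $W$ is $\sum_{z\in\Lambda^*}\mathbf 1_{B(v)}(\omega+z)$. By the multidimensional Szegő theorem, its eigenvalue distribution converges to the distribution of this symbol.

Each $\omega\in W$ is a shortest vector of $\omega+\Lambda^*$. So, up to a null set, the symbol is nonzero exactly on $W\cap B(v)$.

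(ii) By (6), it suffices to treat $\Omega=B(v)$ for rational $v$. By Lemma A.1, only a lower bound is needed. For a configuration $\eta$, let $H(\eta)$ be the closed span of $\{\chi_x:x\in\eta\}$ in $L^2(\Omega)$. The event $H(X)=L^2(\Omega)$ is translation invariant, so its probability is zero or one.

*Suppose that it is one.* Let $P_{t,R}(y)$ be defined like $P_t(y)$, using the points of $X$ within distance $R$ of $y$. It is bounded by $|\Omega|$, and decreases to zero as $t,R\to\infty$. It dominates $P_t(y)$ when $y$ is farther than $R$ from the boundary of $Q_N$.

The ergodic theorem and dominated convergence give, almost surely,
$$\lim_{t\to\infty}\limsup_NN^{-d}\int_{Q_N}P_t=0.$$
In (5), let $N\to\infty$, then $\delta\to0$, then $t\to\infty$. We obtain $\rho^-(\Omega)\ge|\Omega|$.

*Suppose that it is zero.* If $H(\eta)\ne L^2(\Omega)$, put $\mathcal Z(\eta)=\{y:\chi_y\in H(\eta)\}$. Otherwise put $\mathcal Z(\eta)=\emptyset$. In the first case, take $f\ne0$ orthogonal to $H(\eta)$. Then $\mathcal Z(\eta)$ lies in the zero set of the nonzero analytic function $y\mapsto\langle f,\chi_y\rangle$, so it is null.

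Since $X$ is diffuse and $H(X\setminus\{x\})\subset H(X)$, almost surely
$$d_x:=\operatorname{dist}\big(\chi_x,H(X\setminus\{x\})\big)>0\quad\text{for every }x\in X.$$
By the Schur complement formula, the diagonal entry of $(I+G[\Omega]/\delta)^{-1}$ at $x$ is at most $(1+d_x^2/\delta)^{-1}$. Hence the number of eigenvalues not exceeding $\delta$ is at most
$$2\sum_{x\in X_N}(1+d_x^2/\delta)^{-1}.$$
The ergodic theorem, followed by dominated convergence as $\delta\to0$, gives $\rho^-(\Omega)\ge1$.

In both cases, $\rho^-(\Omega)\ge\min(v,1)$.

(iii) By Fourier transform, identify $\chi_x\mathbf 1_\Omega$ with the translate to $x$ of a fixed function in $L^2(\mathbb R^d)$. Cut this translate off outside the slab containing $x$. The squared norms of the removed parts sum to $o(N^d)$, because only $o(N^d)$ points lie within any fixed distance of the slab boundaries.

The Gram matrix of the truncated functions is block diagonal. By Mirsky's inequality, the square roots of its eigenvalues differ from those of $G[\Omega]$ by $o(N^d)$ in sum of squares. The same holds with $G[\Omega]$ replaced by its block-diagonal part. So $\rho^\pm$ can be computed from the diagonal blocks.

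The proofs of (i), (ii) and Lemma A.1 apply to dilates of any box. After rescaling, block $i$ contributes $p_i\min(v,\lambda_i)$. ∎

## Appendix B. Proofs for Section 5

### B.1. Proof of Proposition 5.1

The Kriging variance at $y$ is
$$\min_w\Big\{\int\Big|\chi_y-\sum_xw_x\chi_x\Big|^2S_k+\tau_k^2|w|^2\Big\}.$$
Take $\Omega=B(v)$. Under Condition 2.2(a), this variance is at least $s_k(v)P_t(y)$, with $t=s_k(v)/\tau_k^2$.

Under Condition 2.2(b), choose a translate $B'$ of $B(v_*)$ that is disjoint from $B(v)$ and contained in some $B(v')$ with $v'>v$. Since $G[B']\ge cI$, the integral over $B'$ is at least $s_k(v')(c|w|^2/2-v_*)$. The variance is therefore at least
$$s_k(v)P_t(y)-v_*s_k(v'),\qquad t=\frac{2s_k(v)}{c\,s_k(v')}.$$

In both cases, $t$ does not depend on $N$. Apply (5), and let $N\to\infty$, then $\delta\to0$, then $k\to\infty$. ∎

### B.2. Proof of Proposition 5.2

Let $X$ be the infinite perturbed grid. Proposition C.3 gives a random variable $Z$, with $\mathbb EZ^2<\infty$, such that
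$$\sup_{[-1/2,1/2]^d}|f|\le Z\sup_X|f|\tag{11}$$
whenever $f$ is the Fourier transform of a finite complex measure on $\Omega$. For $d=1$ and $\epsilon=0$, the oversampled cardinal series gives (11) with a constant $Z$.

Fix $X$ and $y\in[-\frac12,\frac12]^d$. Let $e$ be the Kriging error at $y$ given all the observations on $X$. Let $\varsigma$ be its standard deviation, which we may assume positive, and put $f(x)=\operatorname{cov}(Y(x),e)/\varsigma$.

Then $f(y)=\varsigma$. Also $|f|\le\tau$ on $X$, because $e$ is uncorrelated with the observations. By the spectral representation of $Y$,
$$f(x)=\int\chi_x\,uS\,d\omega\qquad\text{for some }u\text{ with }\int|u|^2S\le1.$$
The part of this integral over $\Omega^c$ is bounded by $\beta=(\int_{\Omega^c}S)^{1/2}$. Applying (11) to the part over $\Omega$ gives
$$\varsigma\le Z(\tau+\beta)+\beta,\qquad\text{so}\qquad\mathbb E\varsigma^2\le C(\tau^2+\beta^2).$$

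Away from the boundary of $Q_N$, the Kriging variance for $X_N$ is at most the variance based on the points within distance $R$ of $y$. The latter is bounded, and decreases to $\varsigma^2$ as $R\to\infty$. The ergodic theorem concludes the proof. ∎

## Appendix C. A sampling inequality for the perturbed grid

Here $d\ge2$ and $0<\epsilon<\frac12$. Constants may depend on $d$, $\epsilon$ and the set of frequencies. We put $\alpha=1-1/(8d)$.

We use Lemma 1 of Kovrijkine [19]. It states that if $\psi$ is analytic on $|z|<5$, with $|\psi(0)|\ge1$ and $M=\max_{|z|\le4}|\psi|$, then
$$\sup_{[0,1]}|\psi|\le(C/|E|)^{\log M/\log2}\sup_E|\psi|$$
for every $E\subset[0,1]$ of positive measure. Applied to a sublevel set, it gives the following, with an absolute constant $C$.

**Lemma C.1.** *Let $\psi$ be entire, with $\psi(0)\neq0$ and $\max_{|z|\le4}|\psi|\le e^H|\psi(0)|$, where $H\ge1$. For $0<\theta\le\frac12$, the set of $z\in[0,1]$ with $|\psi(z)|\le\theta^{CH}|\psi(0)|$ has measure at most $\theta$.*

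**Proposition C.2.** *Let $\Omega'$ be compact, with $|\Omega'|<1$. There is an integer $L$ such that the following holds for all large $R\in2L\mathbb N$, with probability at least $1-e^{-R}$. Every trigonometric polynomial $f$ with frequencies in $\Omega'\cap R^{-1}\mathbb Z^d$ satisfies*
$$\|f\|_\infty\le e^{R^\alpha}\max_{j\in T_R}|f(x_j)|,\qquad T_R=\{-R/2,\dots,R/2-1\}^d.$$

*Proof.* A small neighborhood of $\Omega'$ has measure less than one. So, for large $L$, each translate of $L^{-1}\mathbb Z^d$ meets $\Omega'$ in at most $L^d-1$ points. Fix such an $L$, and call the sites of $L\mathbb Z^d$ *reserved*.

Let $D\le R^d$ be the number of frequencies, which we may assume positive. Let $\|f\|_2$ be the Euclidean norm of the coefficients of $f$. Then $\|f\|_2\le\|f\|_\infty\le\sqrt D\|f\|_2$.

**Step 1: one good configuration.** This is the usual multicoset argument [20]. Let $F$ be a subset of the finite set $(\Omega'-\Omega')\cap L^{-1}\mathbb Z^d$, with $\#F\le L^d-1$. Distinct exponentials are linearly independent on every open set. Hence the matrix
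$$\big(e^{2\pi i\omega\cdot(j+\epsilon u_j)}\big),\qquad j\in\{0,\dots,L-1\}^d\setminus\{0\},\quad\omega\in F,$$
has full column rank outside the zero set of a nonzero analytic function of $(u_j)$. Choose $u_j^*\in[-1,1]^d$ that work for all $F$, and extend them $L$-periodically.

Group the frequencies of $f$ into classes modulo $L^{-1}\mathbb Z^d$. Different classes are orthogonal when summed over $j$ in a fixed residue class modulo $L$. Each class is a translate of some $F$. Therefore
$$\sum_{j\in T_R\text{ not reserved}}|f(j+\epsilon u_j^*)|^2\ge c\|f\|_2^2.$$

By the Cauchy–Binet formula, we can select $D$ unreserved sites with the following property. The square matrix $\mathcal E(u)=(e^{2\pi i\omega\cdot(j+\epsilon u_j)})$, indexed by these sites and by all the frequencies, satisfies
$$|\det\mathcal E(u^*)|\ge e^{-CR^d}.$$

**Step 2: few small singular values.** For fixed $u\in[-1,1]^{dD}$, apply Lemma C.1 to
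$$\psi(z)=\det\mathcal E(u^*+z(u-u^*)).$$
The entries are bounded for $|z|\le4$, so we may take $H=CR^d\log R$. Take $\theta=1/(4dD)$. Then $\log|\psi(z)|\ge-CR^d\log^2R$ on at least half of $[1-2\theta,1]$.

By Fubini's theorem, for some $z$ in this interval, the bound holds with probability at least $\frac12$ when $u=U$. The law of $u^*+z(U-u^*)$ has density at most $z^{-dD}\le2$ with respect to the law of $U$. Thus
$$\mathbb P\big(\log|\det\mathcal E(U)|\ge-CR^d\log^2R\big)\ge\tfrac14.$$

Let $m$ be the number of singular values of $\mathcal E(U)$ below $e^{-\sqrt R}$. All singular values are at most $D$. So $m\le CR^{d-1/2}\log^2R$ with probability at least $\frac14$.

Changing one $U_j$ changes one row, and so changes $m$ by at most one. McDiarmid's inequality [21] bounds each tail of $m-\mathbb Em$ beyond $t$ by $e^{-2t^2/D}$. The lower tail gives $\mathbb Em\le CR^{d-1/2}\log^2R+\sqrt D$. The upper tail then gives
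$$\mathbb P(m>R^{d-1/3})\le\exp(-cR^{d-2/3})\le\exp(-cR^{4/3}).\tag{12}$$

**Step 3: the reserved points see each polynomial.** Put $r=R^{1-1/(4d)}$. Suppose that $\|f\|_\infty\ge1$, and let $|f|$ attain its maximum at $y$. For large $R$, the reserved cells $j+\epsilon[-1,1]^d$ fill at least a fixed fraction $c_1$ of the ball of center $y$ and radius $r$.

For each unit vector $e$, apply Lemma C.1 to $z\mapsto f(y+zre)$, with $H=Cr$ and $\theta=c_1/(2d)$. In polar coordinates, this shows that $|f|\le\zeta:=e^{-C_1r}$ on a fraction at most $c_1/2$ of the ball. Here $C_1$ does not depend on $f$. By periodicity,
$$\sum_{j\in T_R\text{ reserved}}\mathbb P(|f(x_j)|>\zeta)\ge cr^d=cR^{d-1/4}.\tag{13}$$

**Step 4: uniformity over the exceptional subspace.** We use Helly's theorem as in scenario optimization [22]. Condition on the unreserved points, and suppose that $m\le R^{d-1/3}$. Let $\mathcal V$ be the space of polynomials spanned by the $m$ exceptional right singular vectors. Let $f_1,\dots,f_m$ be an orthonormal basis of it.

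Fix $i$. For a set $K$ of reserved sites of $T_R$, define the closed convex set
$$\mathcal C_K=\{f\in\mathcal V:\ \langle f_i,f\rangle=1,\ |f(x_j)|\le\zeta\text{ for }j\in K\}.$$
When it is nonempty, let $f_K$ be its element of least norm. Then $\|f_K\|_\infty\ge1$, and $f_K$ depends only on the reserved points indexed by $K$.

Suppose that the set $\mathcal C_{\rm all}$, defined by all the reserved sites, is nonempty. The individual constraint sets and the convex set $\{\|f\|_2<\|f_{\rm all}\|_2\}$ have empty intersection, in a real affine space of dimension $2m-2$. By Helly's theorem, $f_{\rm all}=f_K$ for some $K$ with $\#K\le2m$.

This $f_K$ satisfies all the other constraints. For each fixed $K$, independence and (13) bound the probability of that event by $\exp(2m-cR^{d-1/4})$. A union bound over $i$ and $K$ gives a total probability at most
$$m(R^d+1)^{2m}\exp(2m-cR^{d-1/4})\le\exp(-c'R^{d-1/4}).$$
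Outside this event, scaling shows that
$$\|f\|_2\le\sqrt m\,\zeta^{-1}\max_{j\in T_R\text{ reserved}}|f(x_j)|\qquad\text{for all }f\in\mathcal V.\tag{14}$$

**Step 5: conclusion.** Suppose that $|f(x_j)|\le1$ for all $j\in T_R$. Write $f=f'+f''$, with $f'\in\mathcal V$ and $f''\perp\mathcal V$. By the definition of $\mathcal V$, we have $\|f''\|_2\le e^{\sqrt R}\sqrt D$. So $|f'(x_j)|\le1+De^{\sqrt R}$.

By (14), $\|f\|_\infty\le R^Ce^{\sqrt R+C_1r}$, which is at most $e^{R^\alpha}$ for large $R$. By (12) and Step 4, the probability of failure is at most $e^{-R}$. ∎

**Proposition C.3.** *Let $\Omega$ be compact, with $|\Omega|<1$. Then (11) holds with a random variable $Z$ having moments of all orders.*

*Proof.* Choose a compact neighborhood $\Omega'$ of $\Omega$ with $|\Omega'|<1$, and fix $\alpha<b<b'<1$. There is a function $\varphi$ with $\varphi(0)=1$ and $|\varphi(x)|\le Ce^{-|x|^{b'}}$, whose Fourier transform is supported in an arbitrarily small ball. For instance, take the Fourier transform of a suitable Gevrey bump function. Choose the ball so that adding it to $\Omega$ stays inside $\Omega'$. Replacing $\Omega$ by $-\Omega$ if necessary, we may assume that $f$ has its frequencies in $\Omega$.

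Consider the scales $R=2^iL$, for $i\ge1$, that exceed a large constant. Let $R_0$ be the first such scale from which the conclusion of Proposition C.2 always holds. Then $\mathbb P(R_0>R)\le Ce^{-R}$.

Put $\|f\|_b=\sup_y|f(y)|e^{-|y|^b}$, which is finite. Given $y$, let $R$ be the first scale at least $\max(R_0,8|y|)$. Let $F$ be the $R$-periodization of $f\varphi(\cdot-y)$. By Poisson summation, $F$ is a trigonometric polynomial with frequencies in $\Omega'\cap R^{-1}\mathbb Z^d$.

Let $x$ be $y$ or one of the $x_j$ with $j\in T_R$. For $l\in\mathbb Z^d\setminus\{0\}$, the point $z=x+Rl$ satisfies $|z|\ge R|l|_\infty/3$ and $|z-y|\ge|z|/2$. Summing over $l$ gives
$$|F(x)-f(x)\varphi(x-y)|\le C\|f\|_b\,e^{-cR^{b'}}.$$
Apply Proposition C.2 to $F$. Since $\alpha<b'$ and $R$ is large,
$$|f(y)|\le Ce^{R^\alpha}\sup_X|f|+\tfrac12\|f\|_b.$$

Now $R\le\max(R_0,16|y|)$ and $\alpha<b$. Multiply by $e^{-|y|^b}$ and take the supremum over $y$. This gives
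$$\|f\|_b\le Ce^{R_0^\alpha}\sup_X|f|.$$
So (11) holds with $Z=Ce^{R_0^\alpha}$. All its moments are finite, because $\alpha<1$. ∎
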